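\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Almost inscribing squares of definite size via Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First, we prove that for every $\eps>0$ there is a $\delta>0$ with the following property. If a bounded open set in the plane contains a disc of radius $r$, then some square of circumradius $\rho\ge\delta r$ has its vertices within $\eps\rho$ of the boundary of the set. No regularity is assumed, $\delta$ does not depend on the set, and rectangles of any given shape may replace squares. Toeplitz's square peg conjecture, which we do not settle, would follow if $\delta$ could be taken independent of $\eps$.

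Second, we show that a plane continuum which keeps a positive relative distance from all squares is a dendrite.

Both results rest on a theorem about thin channels, whose order of magnitude is sharp. We deduce it from the existence of a holomorphic strip whose energy is quadratic in the area of the channel.

\vskip.4cm\noindent
{\bf Keywords and phrases:} inscribed squares, inscribed rectangles, Jordan curves, plane continua, inradius, holomorphic strips, Floer homology

\vskip.2cm\noindent
{\bf 2020 Mathematics Subject Classification.} Primary: 53D40; Secondary: 51M04, 54F15
\end{abstract}

\section{Introduction}

Theorems on inscribed figures are usually proved for a smooth object, by counting solutions and deforming to a test object. To reach arbitrary objects one needs a lower bound for the size of the figure. Hausel, Makai and Sz\H ucs \cite{HMS} inscribe cubes in centrally symmetric surfaces in this way, following Jerrard's argument for squares \cite{Je}. Their cubes are centred at the origin, so they cannot shrink, and their theorem for even functions passes from the $C^1$ to the continuous case.

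No such bound is known in the prototype of these problems, Toeplitz's conjecture of 1911 that every Jordan curve contains the vertices of a square; see the survey \cite{Ma}. The conjecture holds for smooth curves (Schnirelman) and for locally monotone ones (Stromquist). Greene and Lobb \cite{GL1} found rectangles of every shape on smooth curves. After their further work \cite{GL2}, Asano and Ike \cite{AI} extended this to a class containing all rectifiable curves, and in fact all curves of finite $p$-variation with $p<2$ \cite{LP}. An arbitrary Jordan curve carries rectangles whose shapes form a set of positive measure \cite{GL3}, and every continuum separating the plane carries some rectangle \cite{MV}. In these last two theorems the shape cannot be prescribed.

One expects an inscribed square whose size is at least a universal multiple of the inradius. A lattice form of this was conjectured by Pettersson, Tverberg and \"Osterg\aa rd \cite{PTO}, and Matschke obtained such a bound for curves going round an annulus with radii $1$ and $1+\sqrt2$, cf.\ \cite{Ma}. We prove the universal bound in full generality, at the price of an arbitrarily small relative error in the shape.

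Throughout, $\theta\in(0,\pi)$ is fixed and $0<\eps\le1$. A {\em $\theta$-rectangle} is a set $\{m\pm d,\ m\pm e^{i\theta}d\}\subset\C$ with $d\ne0$, and $|d|$ is its {\em radius}. Squares correspond to $\theta=\pi/2$. The rectangle is {\em $\eps$-inscribed} in $X\subset\C$ if each vertex has distance less than $\eps|d|$ from $X$. A closed set is {\em $\eps$-free} if no $\theta$-rectangle is $\eps$-inscribed in it.

\begin{theorem}\label{main}
There is a $\delta=\delta(\theta,\eps)>0$ with the following property. If a bounded open set $\Omega\subset\C$ contains a disc of radius $r$, then a $\theta$-rectangle of radius at least $\delta r$ is $\eps$-inscribed in $\partial\Omega$.
\end{theorem}

The point is that $\delta$ does not depend on the length, the diameter or any modulus of continuity of the boundary. As far as we know, this is new even for polygons. The theorem applies to every compact set which separates a disc from infinity, including those that contain no Jordan curve. It falls short of Toeplitz's conjecture, since our $\delta$ may tend to $0$ with $\eps$.

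Our second theme is the structure of the sets which do avoid a rectangle. A {\em dendrite} is a locally connected continuum containing no Jordan curve.

\begin{theorem}\label{dendrite}
Every $\eps$-free continuum in the plane is a dendrite.
\end{theorem}

The main step towards both theorems is local. Below, $c$ and $C$ denote positive constants depending only on $\theta$.

\begin{theorem}\label{channel}
Let $X\subset\C$ be closed, and let $\Sigma$ be an open strip of width $\ell$. Let $D\subset\Sigma$ be a bounded simply connected domain with $\partial D\subset X\cup\partial\Sigma$, such that some polygonal arc joins the two sides of $\Sigma$ through $D$. If $D$ has area at most $c\eps\ell^2$, then $X$ is not $\eps$-free.
\end{theorem}

For $u=(z,w)\in\C^2$ write $m=(z+w)/2$, $d=(z-w)/2$ and
$$R_\vartheta(z,w)=(m+e^{i\vartheta}d,\ m-e^{i\vartheta}d).$$
This map is unitary. As in \cite{GL1,GL2}, rectangles with vertices on two curves $a,b$ arise as intersections of the Lagrangian surfaces $a\times b$ and $R_\theta(a\times b)$. A {\em periodic curve} is the image of a smooth embedding $\gamma:\R\to\C$ with $\gamma(t+1)=\gamma(t)+2$. Let $S=\R\times[0,1]$, with complex coordinate $s+it$. We derive Theorem~\ref{channel} from the following result.

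\begin{proposition}\label{strip}
Let $a,b$ be disjoint periodic curves, with $b$ above $a$. Let $\kappa\ge0$ be a smooth $2$-periodic function, vanishing on some interval, such that $\int_0^2\kappa$ is the area per period between $a$ and $b$. Put $v=\max\kappa$ and $\phi(z)=z+i\kappa(\re z)$, and suppose that $\phi(a)$ is transversal to $b$. Then for each $T>0$ there is a holomorphic map $u=(z,w):S\to\C^2$ such that
\begin{itemize}
\item[(i)] $u(s,0)\in a\times b$ for all $s$, \ $R_{-\theta}u(s,1)\in a\times b$ for $-T\le s\le0$, and $z(s,1)\in\phi^{-1}(b)$ for $s\ge1$;
\item[(ii)] as $s\to+\infty$, $z(s,\cdot)$ tends uniformly to a point of $a\cap\phi^{-1}(b)$;
\item[(iii)] $\int_S|u'|^2\le Cv^2$ and $|d(u(0,\frac12))|\le Cv$.
\end{itemize}
\end{proposition}

Periodic curves were brought into the subject by Tao \cite{Ta}, and Hugelmeyer \cite{Hu} proved by Floer homology that two disjoint ones carry a square; see \cite{NS,Va} for four curves. Letting $T\to\infty$ recovers Hugelmeyer's theorem for smooth curves. What we add is the bound (iii), which does not depend on the geometry of the curves, together with the localization (ii). The use of energy estimates along a deformation goes back to Chekanov \cite{Ch}.

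We prove Proposition~\ref{strip} in Section~\ref{floer}. In Section~\ref{channels} we make a thin channel periodic, and find that the holomorphic strip sweeps out another thin channel on a smaller scale. Iterating this gives Theorem~\ref{channel}. Section~\ref{continua} combines it with the theorem of Asano and Ike to give Theorem~\ref{dendrite}. In Section~\ref{size} we deduce Theorem~\ref{main} by compactness, so we obtain no explicit value of $\delta$.

\section{Periodic curves: proof of Proposition~\ref{strip}}\label{floer}

\paragraph{The plan of the proof.}
The map $R_\pi$ interchanges $z$ and $w$. If we rotate the upper boundary condition through $\pi$ and shear it by $\phi$, then counting holomorphic strips gives an endomorphism of the Floer complex of $a$ and $\phi^{-1}(b)$. We deform to a test problem, for which this endomorphism is triangular with ones on the diagonal. Hence it is not homotopic to a strictly triangular one, and this forces a strip of small energy.

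\paragraph{Preliminary remarks.}
On each factor of $\C^2$ use the form $-y\,dx$, and let $\lambda$ be their sum. A Hamiltonian $H$ has the vector field $i\nabla H$. Thus $R_\vartheta$ is the flow of $|d|^2$, and $\phi_\tau(z)=z+i\tau\kappa(\re z)$ is the flow of $k(z)=\int_0^{\re z}\kappa$.

Fix a smooth nondecreasing function $\tau$, with $\tau(s)=0$ for $s\le0$, $\tau(s)=1$ for $s\ge1$, and $\tau'\le2$. For $\sigma\in[0,1]$ put
\begin{gather*}
\vartheta(s)=\theta\,\tau(s+T+1)+(\pi-\theta)\tau(s),\qquad
Q^\sigma_s=\phi_{\sigma-1-\sigma\tau(s)}\times\phi_{\sigma\tau(s)},\\
\Phi^\sigma_s=Q^\sigma_s\circ R_{\vartheta(s)}\circ(Q^\sigma_0)^{-1}.
\end{gather*}
For every $\sigma$, the map $\Phi^\sigma_s$ is the identity when $s\le-T-1$, and is $(z,w)\mapsto(\phi^{-1}w,\phi z)$ when $s\ge1$. Moreover $\Phi^1_s=R_\theta$ for $-T\le s\le0$. The isotopy $s\mapsto\Phi^\sigma_s$ has the Hamiltonian
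$$H^\sigma_s=\vartheta'(s)|d^\sigma_s|^2+\sigma\tau'(s)\bigl(k(w)-k(z)\bigr),\qquad d^\sigma_s=d\circ(Q^\sigma_s)^{-1}.$$
The shears are vertical, so $\re d^\sigma_s=\re d$ and $|d^\sigma_s-d|\le v$. Hence $|k(w)-k(z)|\le2v|d^\sigma_s|$. Since $\vartheta'\ge(\pi-\theta)\tau'$, completing the square gives
\begin{equation}\label{ham}
H^\sigma_s\ge\frac12\vartheta'|d^\sigma_s|^2-\frac{2v^2}{\pi-\theta}\,\tau'.
\end{equation}
This is the source of the quadratic bound. All these maps and Hamiltonians respect the action of $\Z$ generated by $(z,w)\mapsto(z+2,w+2)$.

Let $L=a\times b$ and $P=a\cap\phi^{-1}(b)$. Then $L$ meets $\Phi^\sigma_1(L)=\phi^{-1}(b)\times\phi(a)$ transversally, in the points $(p,\phi q)$ with $p,q\in P$. A {\em $\sigma$-solution of type $(p,q)$} is a holomorphic map $u:S\to\C^2$ of finite energy $E(u)=\int_S|u'|^2$, with
$$u(s,0)\in L,\qquad u(s,1)\in\Phi^\sigma_s(L),\qquad\lim_{s\to+\infty}u(s,t)=(p,\phi q).$$
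At $s=-\infty$ it has a removable singularity, and tends to an unspecified point of $L$.

Let $f_a,f_b$ be primitives of $-y\,dx$ on $a,b$, and define
$$g(p)=f_a(p)-f_b(\phi p)-k(p)\qquad(p\in P).$$
Over one period, both $f_a-f_b$ and $k$ increase by the area between the curves. So $g$ is a function on the finite set $P/\Z$.

\begin{lemma}\label{energy}
A $\sigma$-solution of type $(p,q)$ satisfies
\begin{equation}\label{identity}
E(u)+\int_\R H^\sigma_s(u(s,1))\,ds=g(p)-g(q),
\end{equation}
and consequently
\begin{equation}\label{bound}
E(u)+\frac12\int_\R\vartheta'(s)\,|d^\sigma_s(u(s,1))|^2ds\le g(p)-g(q)+\frac{2v^2}{\pi-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
We omit $\sigma$. By Cartan's formula $\Phi_s^*\lambda=\lambda+dG_s$, where
$$G_s=\int_{-\infty}^s\bigl(\lambda(i\nabla H_r)-H_r\bigr)\circ\Phi_r\,dr.$$
The explicit form of $\Phi_1$ shows that $G_1-k(w)+k(z)$ is constant. If $\kappa$ vanishes near $\re z_0$, then $(z_0,z_0)$ is fixed by the isotopy and $H_s$ vanishes there. So the constant is $0$.

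Put $F=f_a(z)+f_b(w)$ on $L$, and write $u(s,1)=\Phi_s(\gamma(s))$. Then
$$\lambda(\partial_su(s,1))=\frac{d}{ds}(F+G_s)(\gamma(s))+H_s(u(s,1)),$$
and $\gamma(s)\to(q,\phi p)$ as $s\to+\infty$. By Stokes' theorem, the left side of (\ref{identity}) equals $F(p,\phi q)-(F+G_1)(q,\phi p)$, which is $g(p)-g(q)$. Now (\ref{bound}) follows from (\ref{ham}).
\end{proof}

Our Lagrangians are not compact, so we need an a priori estimate.

\begin{lemma}\label{compact}
For fixed $a,b,\kappa,T$, the derivatives of all $\sigma$-solutions, and the diameters of their images, are uniformly bounded.
\end{lemma}

\begin{proof}
By (\ref{bound}) the energies are bounded, and $|d|$ is uniformly bounded at some point of $[0,1]\times\{1\}$. We claim that $|u'|/(1+|d|)$ is uniformly bounded. Otherwise there are solutions $u_n$ for which this quotient has maximum $\mu_n\to\infty$, attained at $\zeta_n$. Put $M_n=|u_n'(\zeta_n)|\ge\mu_n$, and consider
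$$\zeta\mapsto u_n(\zeta_n+\zeta/M_n)-u_n(\zeta_n).$$
Since $\log(1+|d\circ u_n|)$ is $\mu_n$-Lipschitz, the derivatives of these maps have norm at most $e^{|\zeta|}$. At $0$ they have norm $1$.

The natural parametrizations of the planes $\Phi^\sigma_s(L)$ are uniformly bi-Lipschitz, with bounded derivatives, and each differentiation in $s$ costs a factor $O(1+|d|)$. After rescaling, this factor is locally $O(1/\mu_n)$. So a subsequence converges to a nonconstant holomorphic map of finite energy. It is defined on the plane, or on a half-plane with boundary on a fixed Lagrangian plane of bounded geometry. Monotonicity and removal of singularities turn it into a sphere or a disc, whose area is zero by Stokes' theorem. This contradiction proves the claim.

It follows that $|d|$ and $|u'|$ are bounded for $-T-1\le s\le1$. On the two remaining ends, $z$ and $w$ are holomorphic functions with boundary values on fixed periodic curves. There the bound on area bounds the diameter, by monotonicity. The claim then bounds $|u'|$ everywhere.
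\end{proof}

Next we examine the test problem $\sigma=0$.

\begin{lemma}\label{test}
The only $0$-solutions with $g(p)\le g(q)$ are the constants $(p,\phi p)$, $p\in P$. They are regular, of index $0$.
\end{lemma}

\begin{proof}
Here $H^0_s=\vartheta'|\phi z-w|^2/4\ge0$, and the isotopy fixes the points $(z,\phi z)$. So the first statement follows from (\ref{identity}). The linearized isotopy at $(p,\phi p)$ also has a nonnegative Hamiltonian. By the same identity, an element of the kernel of the linearized operator is constant. It decays at $+\infty$, so it is zero.

It remains to find the index. Up to a constant symplectic matrix, the linearized boundary conditions are $\Lambda=l_1\times l_2$ and $R_{\vartheta(s)}\Lambda$, where $l_1,l_2$ are distinct real lines through $0$. Suppose that $(z,w)$ and $R_\vartheta(z,w)$ both lie in $\Lambda$, with $0<\vartheta\le\pi$. Then $(e^{i\vartheta}-1)d\in l_1\cap l_2$, so $d=0$, and then $z=w=0$. Thus $R_\vartheta\Lambda$ stays transversal to $\Lambda$, and we may stop the path at a small $\vartheta$ without changing the index. Since $|d|^2$ is positive definite on $\Lambda$, the short path may be deformed to a small positive rotation of $\R^2$ by $e^{i\vartheta}$. This problem splits into two scalar ones, each of index $0$.
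\end{proof}

\begin{proof}[Proof of Proposition~\ref{strip}]
Let $V$ be the $\Z_2$-vector space with basis $P/\Z$. Put $\partial p=\sum n(p,p')p'$, where $n(p,p')$ counts the holomorphic strips of index $1$ from $p$ to $p'$, with lower boundary on $a$ and upper boundary on $\phi^{-1}(b)$. Strips in a surface are automatically regular, and their count does not depend on the complex structure \cite{SRS}, \cite[\S13]{Se}. Thus $(V,\partial)$ is the Floer complex of two embedded essential circles in the cylinder $\C/2\Z$. The signed area between them is zero, so they are Hamiltonian isotopic. By Floer's theorem \cite{Fl},
\begin{equation}\label{nonzero}
H(V,\partial)\cong H_*(S^1;\Z_2)\ne0.
\end{equation}
In the second factor, the strips of index $1$ from $\phi q'$ to $\phi q$, with boundaries on $b$ and $\phi(a)$, number $n(q,q')$. To see this, apply $\phi^{-1}$ and turn $S$ through $\pi$. Attaching a nonconstant strip in either factor to a solution strictly increases $g(p)-g(q)$.

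We show that some $1$-solution has $g(p)\le g(q)$. Suppose that none has. We use the standard transversality and gluing theory for exact Lagrangians with moving boundary conditions \cite[\S\S8--9]{Se}. Add to the Cauchy--Riemann equation a small generic $\Z$-invariant Hamiltonian term, depending on $\sigma$, and supported over a disc in the interior of $S$ and in a large compact subset of $\C^2/\Z$. The proof of Lemma~\ref{compact} is unaffected. So, modulo $\Z$, only finitely many types occur, and the spaces of solutions are compact up to breaking at $+\infty$.

For $j=0,1$ define $\Psi^j:V\to V$ by $\Psi^jq=\sum_pN^j(p,q)p$, where $N^j(p,q)$ counts the perturbed $j$-solutions of type $(p,q)$ and index $0$. Define $h$ in the same way from the pairs $(\sigma,u)$ with $u$ of index $-1$. The pairs with $u$ of index $0$ form a $1$-manifold, and counting its ends gives
$$\Psi^0+\Psi^1=\partial h+h\partial.$$

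Let $g(p)\le g(q)$. As the perturbation tends to zero, solutions of type $(p,q)$ subconverge to possibly broken unperturbed ones, whose main component satisfies the same inequality, strictly if breaking occurs. So for a small perturbation our assumption gives $N^1(p,q)=0$. By Lemma~\ref{test}, $N^0(p,q)$ is $1$ if $p=q$ and $0$ otherwise. Therefore $\Psi^0+\Psi^1$ is the identity plus a map which strictly increases $g$, and so it is invertible. A complex with a null-homotopic automorphism is acyclic, contrary to (\ref{nonzero}).

Now take a $1$-solution with $g(p)\le g(q)$. It satisfies (i) and (ii). By (\ref{bound}), both $E(u)$ and $\int\tau'(s)|d(u(s,1))|^2ds$ are at most $Cv^2$. Integrating $u'$ along vertical segments gives the same bound for $\int\tau'(s)|d(u(s,\frac12))|^2ds$. Hence $|d(u(s,\frac12))|\le Cv$ for some $s\in[0,1]$. By the mean value inequality $|u'(s,\frac12)|\le Cv$ for all $s$, and (iii) follows.
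\end{proof}

\section{Thin channels: proof of Theorem~\ref{channel}}\label{channels}

We need a notion of channel which is wide enough to survive the iteration. For a compact interval $J$ let $\Sigma_J=J\times\R$. Let $\gamma$ be a piecewise smooth path which starts strictly to the left of $\Sigma_J$ and ends strictly to the right of it. For almost every $p\in\Sigma_J$, let $n_\gamma(p)$ be the number of times that $\gamma$ crosses the vertical ray above $p$, counted positively from left to right. A homotopy through such paths changes $n_\gamma$ by its mapping degree, up to sign. So, by the area formula, the change in $L^1(\Sigma_J)$ is at most the unsigned area of the homotopy.

Let $A,B\subset\C$ be disjoint open sets. A {\em ribbon over $J$} is a pair of disjoint simple paths $\alpha,\beta$ of this kind, with $\alpha\cap\Sigma_J\subset A$ and $\beta\cap\Sigma_J\subset B$. Its {\em area} is $\int_{\Sigma_J}|n_\alpha-n_\beta|$. The paths may leave and reenter $\Sigma_J$ many times.

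\begin{lemma}\label{periodic}
Suppose that there is a ribbon over $[0,1]$ of area less than $\eta$. Then there are two disjoint periodic curves, with area less than $\eta$ per period between them, such that over $[0.01,0.99]$ one lies in $A$ and the other in $B$. Moreover $\dist(A,B)<\eta$.
\end{lemma}

\begin{proof}
Let $\Sigma=\Sigma_{[0,1]}$. After a small perturbation, $\alpha$ and $\beta$ are smooth and transversal to $\partial\Sigma$. They meet $\Sigma$ in finitely many disjoint arcs. Those which join the two sides of $\Sigma$ will be called crossings; they are ordered from bottom to top. The function $n=n_\alpha-n_\beta$ is constant on each component of $\Sigma\setminus(\alpha\cup\beta)$, and vanishes on the two unbounded ones. For any two consecutive crossings, exactly one component is adjacent to both.

There are consecutive crossings, one in $\alpha$ and one in $\beta$, such that $n\ne0$ on this component. Otherwise $n$ would vanish just below and just above each maximal block of consecutive $\alpha$-crossings. The signed number of $\alpha$-crossings would then be $0$, whereas it is $1$.

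Let $D$ be the closure of this component. It is a disc of area less than $\eta$. Its boundary consists alternately of {\em walls}, lying in $\alpha$ or $\beta$, and {\em gates}, lying in $\partial\Sigma$. The sets $\alpha,\beta$ are connected and disjoint, and they miss the interior of $D$. So four walls cannot occur in the cyclic order $\alpha,\beta,\alpha,\beta$. Hence exactly two gates join walls of different kinds. Since the two crossings are of different kinds, one of these gates is on the left and the other is on the right.

Join the right one to the corresponding left gate of $D+2$ by a very thin corridor in $\Sigma_{[1,2]}$, and repeat this periodically. One boundary curve of the resulting region contains all the $\alpha$-walls, and the other contains all the $\beta$-walls. Rounding the corners gives the required curves. Finally, each vertical line over $(0,1)$ contains a segment in $D$ joining an $\alpha$-wall to a $\beta$-wall. So $D$ has area at least $\dist(A,B)$.
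\end{proof}

\begin{proposition}\label{ribbon}
Let $A_0,B_0$ be disjoint nonempty compact subsets of an $\eps$-free set. Let $A,B$ be their open neighbourhoods of radius $\eps\dist(A_0,B_0)/10$. Then every ribbon over an interval $J$ has area at least $c\eps|J|^2$.
\end{proposition}

\begin{proof}
Put $\Delta=\dist(A,B)>0$. Suppose that a point of $\C^2$ and its image under $R_{-\theta}$ both lie within $e$ of $A\times B$. Then $\Delta\le2|d|+2e$, while freeness gives $\eps|d|\le e+\eps\Delta/8$. Hence
\begin{equation}\label{free}
\eps|d|\le2e\qquad\mbox{and}\qquad\eps\Delta\le6e.
\end{equation}

Let $\eta=c\eps$, with $c$ small, and call $J$ {\em thin} if there is a ribbon over $J$ of area less than $\eta|J|^2$. By Lemma~\ref{periodic} and scaling, a thin interval has length more than $\Delta/\eta$. So it suffices to show that every thin interval $J$ contains a thin interval of length $|J|/20$.

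We may assume that $J=[0,1]$. Take the curves of Lemma~\ref{periodic}, with $b$ above $a$. By symmetry we may assume that $a$ lies in $A$ and $b$ in $B$ over $[0.01,0.99]$. Choose $\kappa$ as in Proposition~\ref{strip}, supported in $(0.45,0.55)+2\Z$, with $v\le20\eta$. A small area preserving perturbation of $a$ makes $\phi(a)$ transversal to $b$. Let $u$ be given by that proposition, for a large $T$. Since $a$ and $b$ are disjoint, the limit in (ii) lies over the support of $\kappa$. After a translation by $2\Z$, it lies over $(0.45,0.55)$.

Write $m(s)$ and $d(s)$ for the values of $m$ and $d$ at $u(s,\frac12)$, and put
$$e(s)=|u'(s,\tfrac12)|+\int_0^1|u'(s,t)|\,dt.$$
By (iii) and the mean value inequality,
\begin{equation}\label{small}
\int_\R e(s)^2ds\le Cv^2,\qquad|u'(s,\tfrac12)|\le Cv,\qquad|d(0)|\le Cv.
\end{equation}
In particular each unit interval contains a point with $e(s)\le Cv$; we call such points {\em good}. Since $v/\eps\le20c$, we may assume that all the quantities $Cv$ and $Cv/\eps$ occurring here and below are less than $0.001$.

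\medskip
{\em The strip comes from near an end of $J$.} Let $[s_0,0]\subset[-T,0]$ be the largest interval on which $\re m(s)\in[0.1,0.9]$ and $|d(s)|\le0.01$. If $\re m(0)\notin[0.1,0.9]$, put $s_0=0$ and skip this step.

Let $s\in[s_0,0]$. If $e(s)\le0.01$, then the coordinates of $u(s,0)$ and $R_{-\theta}u(s,1)$ lie over $[0.08,0.92]$. By (i) both points lie in $A\times B$, so (\ref{free}) applies to $u(s,\frac12)$. Thus, whatever the value of $e(s)$,
\begin{equation}\label{neck}
\eps|d(s)|\le2e(s),\qquad e(s)\ge\min(0.01,\ \eps\Delta/6)\qquad(s_0\le s\le0).
\end{equation}
The second inequality and (\ref{small}) bound $|s_0|$ independently of $T$. So $s_0>-T$ when $T$ is large. Also $|d(s_0)|\le Cv/\eps<0.01$. This follows from (\ref{small}) if $s_0\ge-1$, and otherwise from (\ref{small}) and (\ref{neck}) at a good point of $[s_0,s_0+1]$. By maximality, $\re m(s_0)\notin(0.1,0.9)$.

\medskip
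{\em On its way the strip sweeps out a thin ribbon.} We assume that $\re m(s_0)\le0.1$, the other case being its mirror image. Let $x(s)=\re z(s,\frac12)$. Then $x(s_0)\le0.11$, $x(+\infty)\ge0.45$ and $|x'|\le0.001$.

Suppose first that $x(0)\ge0.28$, so that $s_0<-2$. Let $J'=[0.15,0.2]$, and choose good points $s_1\in[s_0,s_0+1]$ and $s_2\in[-1,0]$. On $[s_1,s_2]$ we deform the path $z(\cdot,0)$ to $w(\cdot,0)$ in three steps: through $z$ to $z(\cdot,\frac12)$, linearly to $w(\cdot,\frac12)$, and through $w$ to $w(\cdot,0)$. The initial points stay to the left of $\Sigma_{J'}$, and the final points stay to the right. By (\ref{small}) and (\ref{neck}), the unsigned area of this homotopy is at most
$$E(u)+\int_{s_1}^{s_2}2|d(s)|\,e(s)\,ds\le Cv^2/\eps.$$

Suppose next that $x(0)<0.28$. Let $J'=[0.35,0.4]$, and choose a good $s_1\in[1,2]$ and a large $s_2$. On $[s_1,s_2]$ the map $z$ itself is a homotopy, of area at most $Cv^2$, from a path in $a$ to a path in $\phi^{-1}(b)$. Again the ends stay on the two sides of $\Sigma_{J'}$. Apply $\phi$ to the second path. This puts it into $b$, and changes neither its real part nor its portion over $J'$.

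In both cases we have a path in $a$ and a path in $b$, whose functions $n$ differ by at most $Cv^2/\eps$ in $L^1(\Sigma_{J'})$. Replacing them by the subarcs of $a$ and $b$ with the same ends does not change these functions. We get a ribbon over $J'$ of area at most $C\eta^2/\eps=Cc\eta$. For small $c$ this is less than $\eta|J'|^2$, so $J'$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{channel}]
Suppose that $X$ is $\eps$-free. We may assume that $\Sigma=(0,1)\times\R$; put $J=[\frac14,\frac34]$. The given arc $\gamma$, taken without its ends, divides $D$ into simply connected domains $D_-$ and $D_+$, below and above it. Let $A_0$ and $B_0$ be the parts of $\partial D\cap\Sigma_J$ below and above $\gamma$. They are disjoint nonempty compact subsets of $X$. Let $A,B$ be as in Proposition~\ref{ribbon}.

Map $D_-$ conformally onto the upper half of the unit disc, so that $\gamma$ corresponds to $(-1,1)$. The set $(\overline{D_-}\cap\Sigma_J)\setminus A$ is a compact subset of $D_-\cup\gamma$. So the arc $\alpha$ corresponding to a semicircle of radius close to $1$ lies in $A$ over $J$, and its ends are close to those of $\gamma$. Construct $\beta$ in $D_+$ in the same way. Each of these arcs bounds, with a part of $\gamma$, a subset of $D_-$ or $D_+$. After they are slightly shortened, they form a ribbon over $J$ whose area is at most that of $D$. Now apply Proposition~\ref{ribbon}.
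\end{proof}

\paragraph{\it Remark.}
The order $\eps\ell^2$ is the best possible. Let $X$ consist of two rays from one point, at a small angle $\beta$. If three vertices of a $\theta$-rectangle lie near one ray, or each diagonal lies near one ray, then the relative error is at least $c$. If two opposite sides lie near the two rays, it is at least $c\beta$, since these sides are parallel. So $X$ is $c\beta$-free, and it bounds a channel of area $O(\beta\ell^2)$.

\section{Free continua: proof of Theorem~\ref{dendrite}}\label{continua}

\begin{corollary}\label{strands}
An $\eps$-free set contains at most $C/\eps$ pairwise disjoint continua of diameter at least $r$ which meet a given disc of radius $r$.
\end{corollary}

\begin{proof}
Take $N$ such continua, with $N$ large. Each contains a continuum of diameter at least $r/3$ in the concentric disc of radius $2r$, and the latter has horizontal or vertical extent more than $r/5$. So a fixed proportion of them reach both sides of one strip of width $r/20$, which we may take to be vertical. Arbitrarily close to these continua there are disjoint polygonal arcs crossing the strip. Two consecutive arcs enclose an area at most $Cr^2/N$. Prolonged by horizontal segments they form a ribbon, and Proposition~\ref{ribbon} gives $N\le C/\eps$.
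\end{proof}

The next lemma is the familiar covering estimate for porous sets.

\begin{lemma}\label{porous}
There are $q<2$ and $K$, depending only on $\eps$, such that for $r\le R$ the part of an $\eps$-free set in a disc of radius $R$ can be covered by $K(R/r)^q$ discs of radius $r$.
\end{lemma}

\begin{proof}
Fix an integer $M>3/\eps$, and divide any square into $M^2$ equal squares. One of these misses the set. Otherwise any $\theta$-rectangle on the incircle of the large square would be $\eps$-inscribed. Iterating, we get the statement with $q=\log(M^2-1)/\log M$.
\end{proof}

We use the following theorem of Asano and Ike \cite{AI}. {\em Let a Jordan curve $\gamma:S^1\to\C$ be the uniform limit of smooth Jordan curves $\gamma_n$, such that the functions $t\mapsto\int_0^t\gamma_n^*(y\,dx)$ converge locally uniformly on $\R$. Then $\gamma$ contains a $\theta$-rectangle.}

The hypothesis holds if $\gamma$ has finite $p$-variation for some $p<2$, cf.\ Li and Pan \cite{LP}. Indeed, by \cite{BG} the curve has simple polygonal interpolations of arbitrarily small mesh. These converge in $p'$-variation for $p<p'<2$, so the integrals converge uniformly by Young's inequality \cite{Yo}. It remains to round the corners.

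\begin{proof}[Proof of Theorem~\ref{dendrite}]
A continuum which is not locally connected contains infinitely many pairwise disjoint continua with diameters bounded away from zero \cite[Ch.~I]{Wh}. For an $\eps$-free continuum this is excluded by Corollary~\ref{strands}.

Suppose that an $\eps$-free set contains a Jordan curve. Divide the curve into finitely many arcs. These can be split into three families, each consisting of disjoint arcs. By Corollary~\ref{strands} and Lemma~\ref{porous}, the number of arcs of diameter at least $r$ is $O(r^{-q})$, uniformly in the division. Summing over dyadic values of $r$, we find that the curve has finite $p$-variation for $q<p<2$. So it contains a $\theta$-rectangle, a contradiction.
\end{proof}

\section{Rectangles of definite size: proof of Theorem~\ref{main}}\label{size}

Replace $\Omega$ by the component containing the disc, and add to it the interiors of all Jordan curves in it. This does not enlarge the boundary or decrease the inradius. So it is enough to consider bounded simply connected domains in which the unit disc is a largest inscribed disc.

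Suppose that $\Omega_n$ are such domains, and that no $\theta$-rectangle of radius at least $1/n$ is $\eps$-inscribed in $\partial\Omega_n$. After passing to a subsequence, the distance functions of the sets $\partial\Omega_n$ converge locally uniformly to that of a closed set $X$. Since being $\eps$-inscribed is defined by strict inequalities, $X$ is $\eps$-free.

Let $U$ be the component of $\C\setminus X$ containing $0$. Each compact subset of $U$ lies in $\Omega_n$ for large $n$. It follows that $U$ is simply connected, and that
\begin{equation}\label{near}
\dist(p,X)\le1\qquad(p\in U).
\end{equation}

\noindent{\it 1. Case $U$ bounded.} Then $\partial U$ is an $\eps$-free continuum which separates the plane. By Theorem~\ref{dendrite} it is a dendrite. This is impossible, since a locally connected continuum separating the plane contains a Jordan curve \cite[Ch.~VI]{Wh}.

\medskip
\noindent{\it 2. Case $U$ unbounded.} By (\ref{near}) and Lemma~\ref{porous}, the part of $U$ in the disc $|z|\le3R$ has area $o(R^2)$ as $R\to\infty$. For large $R$, take a polygonal arc in $U\cap\{|z|\le R\}$ from $0$ to the circle $|z|=R$. Rotate the plane so that the arc ends at the point $R$.

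For $j=1,2,3$ let $\Sigma_j$ be the open vertical strip of width $\ell=\eps R/10$ with central line $x=jR/4$. Some subarc crosses $\Sigma_j$; let $D_j$ be the component of $U\cap\Sigma_j$ through which it passes. This is a simply connected domain with $\partial D_j\subset X\cup\partial\Sigma_j$. If $D_j$ were contained in $\{|y|\le2R\}$, its area would be $o(\ell^2)$, contrary to Theorem~\ref{channel}.

So each $D_j$ leaves this horizontal strip, and two of them leave it in the same direction, say upwards. On the two corresponding central lines, every point with $R\le y\le2R$ is then within $\ell+1$ of $X$, by (\ref{near}). These two parallel segments have length $R$, and their distance is $R/4$ or $R/2$. Hence they contain the two shorter sides of a $\theta$-rectangle of radius at least $R/8$. Since $\ell+1<\eps R/8$ for large $R$, this rectangle is $\eps$-inscribed in $X$. This contradiction completes the proof. \hfill$\square$

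\paragraph{Question.}
How does the best $\delta(\theta,\eps)$ behave as $\eps\to0$? If it stays bounded away from zero, then by compactness every compact set separating the plane contains a $\theta$-rectangle. For $\theta=\pi/2$ this would prove Toeplitz's conjecture.

\end{document}
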